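\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ev}{\mathrm{e}}
\newcommand{\od}{\mathrm{o}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\qand}{\quad\text{and}\quad}

\begin{document}

\title{The Lebesgue decomposition of the bi-monotone Gaussian law}
\author{Claude}
\date{Autonomous unpublished manuscript}

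\begin{abstract}
The Lebesgue decomposition is determined for the central limit law of the sum of the two faces under bi-monotone independence. For non-negatively correlated faces, this law consists of an almost everywhere positive density on an interval and of infinitely many atoms, which lie outside the interval and accumulate at its endpoints. Consequently the numbers of bi-monotone pair partitions satisfy no linear recurrence with polynomial coefficients. Their asymptotic form is obtained, together with a recursion that computes them in polynomial time.
\end{abstract}

\maketitle

\section{Introduction and motivation}

Every natural notion of independence in non-commutative probability has a Gaussian law, namely the limit in its central limit theorem. For the five independences of Muraki's classification \cite{M2003} these laws are familiar. They are the normal law in the tensor case, the semicircle law in the free case, the symmetric Bernoulli law in the Boolean case, and the arcsine law in the monotone and anti-monotone cases \cite{L1997,M1997,M2001}.

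Following Voiculescu's discovery of bi-freeness \cite{V2014}, independences have also been developed for pairs of random variables. The bi-monotone independence considered here was introduced by Gerhold \cite{G2017} and, under the name type II, by Gu, Hasebe, and Skoufranis \cite{GHS2020}. It preserves positivity, and it makes one face monotonically independent and the other anti-monotonically independent; see \cite{GHU2023} for its place among the two-faced independences.

Suppose that $(a_i,b_i)_{i\geq1}$ are identically distributed, bi-monotonically independent pairs of centred self-adjoint elements with real covariance
\[
\varphi(a_i^2)=\alpha,\qquad \varphi(b_i^2)=\beta,\qquad \varphi(a_ib_i)=\varphi(b_ia_i)=\gamma .
\]
By the central limit theorem of \cite{G2017}, the sums $N^{-1/2}\sum_{i\leq N}(a_i+b_i)$ converge in moments to a compactly supported symmetric probability measure $\mu=\mu_{\alpha,\beta,\gamma}$. We call it the \emph{bi-monotone Gaussian law}. Rescaling the faces shows that every real linear combination of them is covered by this definition. The case $\alpha=\beta=\gamma=1$ is the sum of the two components of Gerhold's bi-monotone Brownian motion at time one. Its moment of order $2n$ is $P_n/n!$, where $P_n$ is the number of bi-monotone pair partitions of $2n$ points:
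\[
(P_n)_{n\geq0}=1,\ 4,\ 48,\ 928,\ 24448,\ 811776,\ 32460032,\ \dots
\]
These numbers are listed for $n\leq 10$ in \cite{G2017}.

What is the measure $\mu$? Each face alone is arcsine distributed, but the two faces do not commute, and no transform linearizing the law of their sum is available. Vacuum distributions of other operators of monotone type have been analysed, for instance in \cite{CL2018,DO2026}. For $\mu$, to our knowledge, nothing has been established beyond the combinatorial description of its moments. In particular its support, its atoms, and the existence of a density have remained undetermined.

If $\alpha\beta=0$ then $\mu$ is an arcsine law or $\delta_0$, and if $\alpha+\beta+2\gamma=0$ then $\mu=\delta_0$. We therefore assume throughout that
\[
\alpha,\beta>0,\qquad \gamma^2\leq\alpha\beta,\qquad \alpha+\beta+2\gamma>0,
\]
and we put
\[
s=\alpha+\beta,\qquad \sigma=\sqrt{2s},\qquad \kappa=\alpha\beta-\gamma^2+2\gamma s .
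\]
Note that $\kappa>0$ whenever $\gamma\geq0$.

\begin{thm}\label{thm:main}
The bi-monotone Gaussian law $\mu$ has the following properties.
\begin{enumerate}[$\quad(1)$]
\item On $(-\sigma,\sigma)$, the measure $\mu$ and Lebesgue measure are mutually absolutely continuous.
\item Outside $[-\sigma,\sigma]$, the measure $\mu$ is purely atomic, and its atoms can accumulate only at $\pm\sigma$.
\item If $\kappa>0$, then $\mu(\{\pm\sigma\})=0$ and $\mu$ has infinitely many atoms.
\end{enumerate}
Thus, if $\kappa>0$, and in particular if $\gamma\geq0$, then
\begin{equation}\label{eq:decomposition}
\mu=f(x)\,1_{(-\sigma,\sigma)}(x)\,dx+\sum_{k=1}^\infty w_k\,(\delta_{\lambda_k}+\delta_{-\lambda_k}),
\end{equation}
where $f>0$ almost everywhere, $w_k>0$, and $\lambda_1>\lambda_2>\cdots\to\sigma$. Moreover,
\begin{equation}\label{eq:rate}
1-\frac{\sigma^2}{\lambda_k^2}\geq \exp\left(-\frac{\pi\sigma^2k}{\sqrt\kappa}\right),\qquad k\geq1 .
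\end{equation}
\end{thm}

The infinitely many atoms explain why $\mu$ cannot be identified in the usual way. Its Cauchy transform is not algebraic and does not even satisfy a linear differential equation with polynomial coefficients. We do not obtain closed expressions for $f$, $\lambda_k$, or $w_k$, and we do not decide the number of atoms when $\kappa\leq0$.

Two identities drive the proof. The first comes from differentiating a convolution semigroup. This is a standard device in monotone probability \cite{HS2011}, and it was applied to two-variable Cauchy transforms, for the type I independence, in \cite[Section 3.4]{GHS2020}. In our case the resulting equation is not closed. Positivity nevertheless turns it into a Riccati \emph{inequality}, which for $\alpha=\beta=\gamma=1$ reads
\[
-z(z^2-4)\,g'(z)\geq 10g(z)^2-4g(z)+2,\qquad g(z)=\int\frac{z}{z-x}\,d\mu(x).
\]
A solution must have infinitely many poles as $z$ decreases to $2$. The second identity is a functional equation in the spirit of the kernel method for walks in the quarter plane \cite{FIM1999}. Together with Poltoratski's theorem on normalized Cauchy transforms, it excludes both a singular part and a vanishing density inside $(-\sigma,\sigma)$.

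Section \ref{sec:model} describes the operator model. The atoms are studied in Section \ref{sec:atoms} and the continuous part in Section \ref{sec:ac}. Section \ref{sec:count} contains the consequences for bi-monotone pair partitions.

\section{The bi-monotone Gaussian pair}\label{sec:model}

In this section $\mu$ is realized on a monotone Fock space, and the resolvents of the two faces are computed. The model is that of \cite{G2017}, with vector-valued kernels to accommodate a general covariance.

\subsection{The Fock space model}

Choose $\xi,\eta\in\bR^2$ with $|\xi|^2=\alpha$, $|\eta|^2=\beta$, and $\langle\xi,\eta\rangle=\gamma$. Our assumptions say that $\xi$, $\eta$, and $\xi+\eta$ are non-zero. For a bounded interval $I$, let
\[
\Gamma_I=\bC\Omega\oplus\bigoplus_{n\geq1}L^2\big(\{t_1<\cdots<t_n\}\cap I^n;\,(\bC^2)^{\otimes n}\big),
\]
and let $P$ be the projection onto $\bC\Omega$. The symbols $(\cdot,\cdot)$ on $\Gamma_I$ and $\langle\cdot,\cdot\rangle$ on $\bC^2$ denote the complex \emph{bilinear} extensions of the real inner products. Define
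\[
(\ell^*\psi)(t_1,\dots,t_n)=\xi\otimes\psi(t_2,\dots,t_n),\qquad
(r^*\psi)(t_1,\dots,t_n)=\psi(t_1,\dots,t_{n-1})\otimes\eta,
\]
and
\[
L_I=\ell+\ell^*,\qquad R_I=r+r^*,\qquad X_I=L_I+R_I .
\]
These self-adjoint operators preserve real vectors, so they are symmetric for $(\cdot,\cdot)$. The subscript is omitted when $I=[0,1]$.

Expanding a vacuum moment of $L$ and $R$ gives a sum over pair partitions in which each block carries a time in $[0,1]$. Call a block \emph{open} at a position if it has one element on each side of that position. At a position occupied by $L$, the block through it must have a smaller time than all open blocks. At a position occupied by $R$ it must have a larger time. A pair partition with a pattern of letters $L,R$ and a linear order of its blocks obeying these rules is a \emph{bi-monotone pair partition}. With $n$ blocks, it contributes $1/n!$ times the product of the covariances of its blocks. These are the limit moments of \cite{G2017}, so $\mu$ is the distribution of $X$ in the state $\Omega$. We write
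\[
\psi(z)=(z-X)^{-1}\Omega\qand G(z)=(\Omega,\psi(z)).
\]
By the spectral theorem, both extend holomorphically to $\bC\setminus\supp\mu$, and $-G'(z)=(\psi(z),\psi(z))$.

Three structural facts will be used. First, $(L_I,R_I)$ is unitarily equivalent to $\sqrt{|I|}\,(L,R)$ by an affine change of time. Second, reversing time exchanges the roles of $(L,\xi)$ and $(R,\eta)$. Third, if $J$ is adjacent to $I$ on the right, then $\Gamma_{I\cup J}=\Gamma_I\otimes\Gamma_J$ and
\begin{equation}\label{eq:split}
L_{I\cup J}=L_I\otimes1+P\otimes L_J,\qquad R_{I\cup J}=R_I\otimes P+1\otimes R_J .
\end{equation}

\subsection{Exponential vectors}

For $\tau\in[0,1]$, let
\[
I_\tau=\big[-\sqrt{2\alpha\tau},\sqrt{2\alpha\tau}\,\big],\qquad
\tI_\tau=\big[-\sqrt{2\beta(1-\tau)},\sqrt{2\beta(1-\tau)}\,\big],
\]
and let
\[
F(w,\tau)=\sqrt{w^2-2\alpha\tau},\qquad \tF(v,\tau)=\sqrt{v^2-2\beta(1-\tau)} .
\]
The branches are holomorphic off $I_\tau$ and $\tI_\tau$, and asymptotic to $w$ and $v$ at infinity. For $w\notin I_\tau$ and $v\notin\tI_\tau$, define $e_\tau(w)\in\Gamma_{[0,\tau]}$ and $\te_\tau(v)\in\Gamma_{[\tau,1]}$ to have vacuum coefficient $1$ and kernels
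\[
\frac{\xi^{\otimes n}}{F(w,t_1)\cdots F(w,t_n)}\qand\frac{\eta^{\otimes n}}{\tF(v,t_1)\cdots\tF(v,t_n)} .
\]
The following lemma is a form of the known arcsine law on monotone Fock space \cite{L1997,M1997}.

\begin{lem}\label{lem:arcsine}
We have $\|L_I\|\leq\sqrt{2\alpha|I|}$ and $\|R_I\|\leq\sqrt{2\beta|I|}$. Furthermore,
\[
(w-L_{[0,\tau]})\,e_\tau(w)=F(w,\tau)\Omega\qand(v-R_{[\tau,1]})\,\te_\tau(v)=\tF(v,\tau)\Omega .
\]
\end{lem}

\begin{proof}
By symmetry we consider only $L_{[0,\tau]}$. We use the identity
\[
\alpha\int_0^t \frac{du}{F(w,u)}=w-F(w,t).
\]
On configurations with $n\geq1$ points, it shows that $\ell e_\tau=(w-F(w,t_1))e_\tau$, while $\ell^*e_\tau=F(w,t_1)e_\tau$. The vacuum coefficient of $\ell e_\tau$ is $w-F(w,\tau)$. This proves the formula.

Now let $w>\sqrt{2\alpha\tau}$ and let $\psi$ be real. For $u<t_1$,
\[
2\,\big|\langle\psi(u,t_1,\dots,t_n),\xi\otimes\psi(t_1,\dots,t_n)\rangle\big|
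\leq F(w,u)|\psi(u,t_1,\dots,t_n)|^2+\frac{\alpha|\psi(t_1,\dots,t_n)|^2}{F(w,u)} .
\]
Integrating, summing over $n$, and using the same identity gives $|(\psi,L_{[0,\tau]}\psi)|\leq w\|\psi\|^2$.
\end{proof}

\section{The atoms}\label{sec:atoms}

In this section parts (2) and (3) of Theorem \ref{thm:main} are proved.

\subsection{The essential spectrum}

Part (2) is an immediate consequence of the following.

\begin{prop}\label{prop:essential}
The essential spectrum of $X$ is contained in $[-\sigma,\sigma]$.
\end{prop}

\begin{proof}
Divide $[0,1]$ into $N$ equal intervals $J_1<\cdots<J_N$, so that $\Gamma=\bigotimes_i\Gamma_{J_i}$. By \eqref{eq:split},
\[
L=\sum_{i=1}^N P^{\otimes(i-1)}\otimes L_{J_i}\otimes1^{\otimes(N-i)} .
\]
Let $L^0$ be obtained by replacing each $L_{J_i}$ with $PL_{J_i}+L_{J_i}P$. The difference $L-L^0$ is the same sum formed with $P^\perp L_{J_i}P^\perp$. Its terms act on mutually orthogonal subspaces, indexed by the first non-vacuum factor. Hence $\|L-L^0\|\leq\sqrt{2\alpha/N}$. Define $R^0$ in the same way, so that $\|R-R^0\|\leq\sqrt{2\beta/N}$.

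Let $V_i\subset\Gamma_{J_i}$ be the three-dimensional space spanned by $\Omega$ and the constant one-particle vectors. The operators $L^0$ and $R^0$ preserve each tensor product in which every factor is $V_i$ or $V_i^\perp$. The product of all the $V_i$ is finite-dimensional.

In any other product, let $i$ and $j$ be the first and last indices at which an orthogonal complement is chosen. There $L^0$ acts only on the factors before $i$, and $R^0$ only on those after $j$. By Lemma \ref{lem:arcsine} and the Cauchy--Schwarz inequality, the norm of $L^0+R^0$ on this product is at most
\[
\sqrt{2\alpha(i-1)/N}+\sqrt{2\beta(N-j)/N}+O(N^{-1/2})\leq\sigma+O(N^{-1/2}).
\]
Thus $X$ differs by a finite rank operator from an operator of norm at most $\sigma+O(N^{-1/2})$. Let $N\to\infty$.
\end{proof}

\subsection{Differentiating the convolution semigroup}

For $\psi\in\Gamma$, write $\psi_0=(\Omega,\psi)$ and define
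\begin{align*}
q_L(z,\psi)&=\big(\chi_L,((z-L)^{-1}\otimes1)\chi_L\big), &\chi_L&=\psi\otimes\eta+\psi_0\Omega\otimes\xi\in\Gamma\otimes\bC^2,\\
q_R(z,\psi)&=\big(\chi_R,((z-R)^{-1}\otimes1)\chi_R\big), &\chi_R&=\psi\otimes\xi+\psi_0\Omega\otimes\eta\in\Gamma\otimes\bC^2 .
\end{align*}
Put $m=\sqrt{2\max(\alpha,\beta)}$, and note that $m<\sigma$.

\begin{prop}\label{prop:derivative}
For $z\notin\supp\mu\cup[-m,m]$,
\begin{equation}\label{eq:derivative}
\tfrac12\big(z\,(\psi(z),\psi(z))-G(z)\big)=q_L(z,\psi(z))=q_R(z,\psi(z)).
\end{equation}
\end{prop}

\begin{proof}
The domain is connected, so we may assume that $|z|$ is large. By scaling, the Cauchy transform of $X_{[0,T]}$ is $G_T(z)=T^{-1/2}G(T^{-1/2}z)$. Its derivative at $T=1$ is $-(G+zG')/2$, which is the left-hand side of \eqref{eq:derivative}.

To compute this derivative in another way, let $J=[1,1+\ep]$. By \eqref{eq:split}, $X_{[0,1+\ep]}=X_0+W$, where
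\[
X_0=L\otimes1+R\otimes P,\qquad W=P\otimes L_J+1\otimes R_J,\qquad\|W\|=O(\sqrt\ep).
\]
The operator $X_0$ acts as $X$ on $\Gamma\otimes\Omega$ and as $L\otimes1$ on $\Gamma\otimes\Omega^\perp$. Moreover $W(\psi(z)\otimes\Omega)=\chi_L1_J$, where $\chi_L$ is formed from $\psi(z)$, and this vector lies in $\Gamma\otimes\Omega^\perp$. The first-order term of the resolvent expansion in $W$ therefore vanishes, and
\[
G_{1+\ep}(z)=G(z)+\ep\,q_L(z,\psi(z))+O(\ep^{3/2}).
\]
This proves the first equality. The second follows by reversing time.
\end{proof}

The point of having both equalities is that a suitable average of them can be estimated in terms of $X$ alone.

\begin{lem}\label{lem:inequality}
Let $z>m$, let $c\in\bR$, and let $\psi\in\Gamma$ be a real vector such that $(z-X)\psi=c\Omega$ and
\[
\tfrac12(z\|\psi\|^2-c\psi_0)=q_L(z,\psi)=q_R(z,\psi).
\]
Then, with $g=z\psi_0$,
\begin{equation}\label{eq:inequality}
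(z^2-\sigma^2)(z^2\|\psi\|^2-cg)\geq\Big(8\gamma+\frac{4\alpha\beta}{s}\Big)g^2-4\gamma cg+sc^2 .
\end{equation}
\end{lem}

\begin{proof}
For a real, positive, invertible operator $T$ and a real vector $u$, the number $(u,T^{-1}u)$ is the supremum of $2(u,y)-(y,Ty)$ over real $y$. Consequently
\begin{gather*}
(u_1,T_1^{-1}u_1)+(u_2,T_2^{-1}u_2)\geq\big(u_1+u_2,(T_1+T_2)^{-1}(u_1+u_2)\big),\\
(\Omega,T^{-1}\Omega)\geq\frac1{(\Omega,T\Omega)} .
\end{gather*}
Let $d=\alpha\beta-\gamma^2\geq0$. Splitting $\xi$ into its components parallel and orthogonal to $\eta$ gives
\[
\beta q_L=(u_1,(z-L)^{-1}u_1)+d\,\psi_0^2\,(\Omega,(z-L)^{-1}\Omega),\qquad u_1=\beta\psi+\gamma\psi_0\Omega .
\]
The same formula holds for $\alpha q_R$, with $R$ and $u_2=\alpha\psi+\gamma\psi_0\Omega$. Add the two formulas. Since $z-L$ and $z-R$ are positive and invertible, we obtain
\[
\frac s2(z\|\psi\|^2-c\psi_0)\geq(u,(2z-X)^{-1}u)+\frac{2d\psi_0^2}{z},\qquad u=s\psi+2\gamma\psi_0\Omega .
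\]
Now $(2z-X)\psi=z\psi+c\Omega$. Hence $u=\frac sz(2z-X)\psi+p\Omega$ with $p=2\gamma\psi_0-sc/z$, and
\begin{align*}
(u,(2z-X)^{-1}u)&\geq\frac{s^2}{z^2}(z\|\psi\|^2+c\psi_0)+\frac{2s}{z}p\psi_0+\frac{p^2}{2z}\\
&=\frac{s^2}{z^2}(z\|\psi\|^2-c\psi_0)+\frac{4\gamma s\psi_0^2}{z}+\frac{p^2}{2z}.
\end{align*}
Combining these estimates and multiplying by $2z^3/s$ yields
\[
(z^2-2s)(z^2\|\psi\|^2-cg)\geq8\gamma g^2+\frac{(2\gamma g-sc)^2+4dg^2}{s},
\]
which is \eqref{eq:inequality}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (3), and of \eqref{eq:rate}]
Let
\[
Q(x)=\Big(8\gamma+\frac{4\alpha\beta}{s}\Big)x^2-4\gamma x+s .
\]
Its discriminant is $-16\kappa<0$ and its constant term is positive. So its leading coefficient is positive, $Q>0$ on $\bR$, and $\int_\bR dx/Q(x)=\pi/(2\sqrt\kappa)$.

Put $g(z)=zG(z)$. If $z>\sigma$ is not an atom of $\mu$, then $z\notin\supp\mu$ by Proposition \ref{prop:essential}. Lemma \ref{lem:inequality}, applied to $\psi(z)$ with $c=1$, gives
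\begin{equation}\label{eq:riccati}
-z(z^2-\sigma^2)\,g'(z)\geq Q(g(z)).
\end{equation}
Suppose that $\sigma<x<y\leq\infty$ and that $(x,y)$ contains no atom. Then $g$ is strictly decreasing there, and integrating \eqref{eq:riccati} gives
\[
\frac1{2\sigma^2}\log\frac{1-\sigma^2/y^2}{1-\sigma^2/x^2}
=\int_x^y\frac{dz}{z(z^2-\sigma^2)}\leq\int_\bR\frac{dg}{Q(g)}=\frac{\pi}{2\sqrt\kappa}.
\]
The left-hand side tends to infinity as $x\downarrow\sigma$. Thus every interval $(\sigma,y)$ contains an atom. Applying the estimate to $(\lambda_1,\infty)$ and to the intervals $(\lambda_{k+1},\lambda_k)$ proves \eqref{eq:rate}.

Finally, let $u$ be the projection of $\Omega$ onto $\ker(\sigma-X)$. This is a real vector with $u_0=\|u\|^2=\mu(\{\sigma\})$. As $z=\sigma+iy$ tends to $\sigma$, we have $(z-\sigma)\psi(z)\to u$ in norm and $(z-\sigma)^2G(z)\to0$. Multiplying \eqref{eq:derivative} by $(z-\sigma)^2$ and passing to the limit shows that $u$ satisfies the hypotheses of Lemma \ref{lem:inequality} with $z=\sigma$ and $c=0$. Then \eqref{eq:inequality} forces $u_0=0$. The statements on the negative half-line follow because $\mu$ is symmetric.
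\end{proof}

\section{The absolutely continuous part}\label{sec:ac}

In this section part (1) of Theorem \ref{thm:main} is proved. We first derive a functional equation for $\psi(z)$. At a point where (1) fails, the normalized vectors $\psi(z)/G(z)$ have the same generalized limit from both half-planes. That limit will be seen to satisfy too many equations.

\subsection{The functional equation}

For $\psi\in\Gamma$ and almost every $\tau$, let $\psi^{\tau]}\in\Gamma_{[0,\tau]}\otimes\bC^2$ have kernels $\psi(t_1,\dots,t_n,\tau)$, and let $\psi^{[\tau}\in\bC^2\otimes\Gamma_{[\tau,1]}$ have kernels $\psi(\tau,t_1,\dots,t_n)$. For either family, the integral of the squared norm over $\tau$ is at most $\|\psi\|^2$. Define
\begin{align*}
A(w,\tau)&=(e_\tau(w),\psi)\in\bC, & h(w,\tau)&=(e_\tau(w),\psi^{\tau]})\in\bC^2,\\
B(v,\tau)&=(\te_\tau(v),\psi)\in\bC, & k(v,\tau)&=(\te_\tau(v),\psi^{[\tau})\in\bC^2 .
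\end{align*}
Decomposing a configuration according to its last or first point gives
\begin{equation}\label{eq:volterra}
A(w,\tau)=\psi_0+\int_0^\tau\frac{\langle\xi,h(w,t)\rangle}{F(w,t)}\,dt,\qquad
B(v,\tau)=\psi_0+\int_\tau^1\frac{\langle\eta,k(v,t)\rangle}{\tF(v,t)}\,dt .
\end{equation}
Writing $\partial=\partial/\partial\tau$, we therefore have
\begin{equation}\label{eq:tau}
F\,\partial A=\langle\xi,h\rangle\qand\tF\,\partial B=-\langle\eta,k\rangle .
\end{equation}

\begin{lem}\label{lem:kernel}
Let $w,v,z$ be non-real with $w+v=z$. If $\psi$ is a multiple of $\psi(z)$, then for almost every $\tau$,
\begin{equation}\label{eq:kernel}
\tF(v,\tau)\,h(w,\tau)+F(w,\tau)\,k(v,\tau)=\eta\,A(w,\tau)+\xi\,B(v,\tau).
\end{equation}
\end{lem}

\begin{proof}
For a smooth function $\phi:(0,1)\to\bC^2$ of compact support, consider
\[
\Theta=\int_0^1 e_\tau(w)\otimes\phi(\tau)\delta_\tau\otimes\te_\tau(v)\,d\tau .
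\]
This notation means that $\Theta_0=0$ and
\[
\Theta(t_1,\dots,t_n)=\sum_{j=1}^n\Big(\bigotimes_{i<j}\frac{\xi}{F(w,t_i)}\Big)\otimes\phi(t_j)\otimes\Big(\bigotimes_{i>j}\frac{\eta}{\tF(v,t_i)}\Big).
\]
The kernels are bounded by $nC^n$ on simplices of volume $1/n!$, so $\Theta\in\Gamma$.

The operator $L$ either acts to the left of the marked point $\tau$, where it is $L_{[0,\tau]}$, or annihilates the marked point. The latter is possible only when there is no point to its left. Hence, by Lemma \ref{lem:arcsine},
\[
((L-w)\Theta,\psi)=\int_0^1\langle\phi,\,\xi B-Fk\rangle\,d\tau .
\]
Symmetrically,
\[
((R-v)\Theta,\psi)=\int_0^1\langle\phi,\,\eta A-\tF h\rangle\,d\tau .
\]
The sum of the left-hand sides is $(\Theta,(X-z)\psi)$. It vanishes because $(X-z)\psi$ is a multiple of $\Omega$.
\end{proof}

\subsection{Passing to the real axis}

Let $\Pi_\tau$ be the spectral measure of $L_{[0,\tau]}$. By Lemma \ref{lem:arcsine},
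\begin{equation}\label{eq:cauchy}
A(w,\tau)=F(w,\tau)\int\frac{\mathfrak a(dx,\tau)}{w-x},\qquad h(w,\tau)=F(w,\tau)\int\frac{\mathfrak h(dx,\tau)}{w-x},
\end{equation}
where $\mathfrak a(dx,\tau)=(\Pi_\tau(dx)\Omega,\psi)$ and $\mathfrak h(dx,\tau)=(\Pi_\tau(dx)\Omega,\psi^{\tau]})$. In the same way, $B/\tF$ and $k/\tF$ are Cauchy transforms of measures $\mathfrak b$ and $\mathfrak k$.

After multiplication by $d\tau$, the scalar components of $\mathfrak a,\mathfrak h,\mathfrak b,\mathfrak k$ are six measures on $\bR\times[0,1]$, each of total variation at most $\|\psi\|$. Their Fourier coefficients are thus linear functionals of $\psi$ of norm at most one. Since $(1+|p|^2)^{-2}$ is integrable on $\bR^2$, the map
\[
\cT:\Gamma\to\cY:=H^{-2}(\bR^2)^6,\qquad\cT\psi=(\mathfrak a,\mathfrak h,\mathfrak b,\mathfrak k),
\]
is Hilbert--Schmidt.

We use Poltoratski's theorem \cite{P1994} in the form proved in \cite{JL2004}. Let $\mu_{\mathrm s}$ denote the singular part of $\mu$. If $\phi\in L^1(\mu)$, then for $\mu_{\mathrm s}$-almost every $E$,
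\begin{equation}\label{eq:poltoratski}
\frac1{G(z)}\int\frac{\phi(x)\,d\mu(x)}{z-x}\longrightarrow\phi(E)\qquad\text{as }z=E+iy,\ y\downarrow0 .
\end{equation}
Complex conjugation gives the same limit from below. Vector-valued versions are known \cite{KP2006}; we include a short proof of the one we need. Let $Z\subset\bR$ be the set where the density of the absolutely continuous part of $\mu$ vanishes, and let $\nu=\mu_{\mathrm s}+1_Z\,dx$.

\begin{lem}\label{lem:limit}
For $\nu$-almost every $E$, the two sequences $\cT\psi(E\pm i/n)/G(E\pm i/n)$ converge in $\cY$ to a common limit.
\end{lem}

\begin{proof}
Let $z_1,z_2,\dots$ be the sequence $E+i,\ E-i,\ E+i/2,\ E-i/2,\dots$. For $\zeta\in\Gamma$, the function $(\zeta,\psi(z))$ is the Cauchy transform of $\phi\mu$ for some $\phi\in L^2(\mu)$. We claim that $(\zeta,\psi(z_n))/G(z_n)$ converges for $\nu$-almost every $E$.

For $\mu_{\mathrm s}$ this is \eqref{eq:poltoratski}. At Lebesgue-almost every point of $Z$, the Cauchy transforms of $\phi\mu$ and $\mu$ have finite boundary values with no jump, since both measures have density zero there. The boundary value of $G$ is non-zero almost everywhere. This proves the claim.

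Write the coordinates of $\cT\psi$ in an orthonormal basis of $\cY$ as $(\zeta_j,\psi)$, so that $\sum_j\|\zeta_j\|^2<\infty$. Let $\zeta=\sum_jg_j\zeta_j$, where the $g_j$ are independent standard complex Gaussian variables. This series converges in $\Gamma$ almost surely. By the claim and Fubini's theorem, for $\nu$-almost every $E$ the jointly Gaussian variables $(\zeta,\psi(z_n))/G(z_n)$ converge almost surely, and therefore in $L^2$. Their $L^2$-distances equal the distances between the vectors $\cT\psi(z_n)/G(z_n)$.
\end{proof}

Part (1) of Theorem \ref{thm:main} says exactly that $\nu((-\sigma,\sigma))=0$. It therefore follows from Lemma \ref{lem:limit} and the next result, which completes the proof of the theorem.

\begin{prop}\label{prop:nolimit}
If $|E|<\sigma$, the two sequences in Lemma \ref{lem:limit} do not converge to a common limit.
\end{prop}

\begin{proof}
Suppose that they do, and denote the limit by $(\mathfrak a,\mathfrak h,\mathfrak b,\mathfrak k)$. Define $A,h,B,k$ from it by \eqref{eq:cauchy} and its analogue. These are holomorphic functions of $w$ or $v$ with values in the distributions in $\tau\in(0,1)$, and all identities below are understood in this sense. They satisfy \eqref{eq:tau}.

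The distributions $\mathfrak a,\mathfrak h$ are supported in $\{x\in I_\tau\}$, and $\mathfrak b,\mathfrak k$ in $\{x\in\tI_\tau\}$. Thus, locally in $\tau$, the functions $A,h$ are holomorphic off $I_\tau$, and $B,k$ are holomorphic off $\tI_\tau$. At infinity $h$ and $k$ are bounded. Since $\psi(z)/G(z)$ has vacuum coefficient $1$, both $A$ and $B$ tend to $1$ at infinity.

\smallskip
\emph{Step 1: four boundary equations.}
Let
\[
\cO=\{(x,\tau)\mid x^2<2\alpha\tau,\ (E-x)^2<2\beta(1-\tau)\}.
\]
For signs $\ep,\ep'$, write $A_\ep,h_\ep$ for the boundary values at $w=x+\ep i0$, and $B_{\ep'},k_{\ep'}$ for those at $v=E-x+\ep'i0$. They exist as distributions on $\cO$. Indeed, the Cauchy transform on the line $\operatorname{Im}w=y$ is a Fourier multiplier in $x$. These multipliers are uniformly bounded on $H^{-2}(\bR^2)$ and converge strongly as $y\downarrow0$ and as $y\uparrow0$.

The boundary values of $F$ and $\tF$ on $\cO$ are $\ep F_+$ and $\ep'\tF_+$, where $F_+$ and $\tF_+$ are smooth and non-vanishing. We claim that, for all four choices of signs,
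\begin{equation}\label{eq:four}
\ep'\tF_+h_\ep+\ep F_+k_{\ep'}=\eta A_\ep+\xi B_{\ep'}\qquad\text{on }\cO .
\end{equation}
For $\ep'=-\ep$, fix a non-real $w$ in \eqref{eq:kernel}, let $z$ tend to $E$ along one of the two sequences, and then let $w$ approach the real axis. For $\ep'=\ep$, apply \eqref{eq:kernel} with
\[
z=E+\frac{\ep i}{n},\qquad w=x+\frac{\ep i}{2n},\qquad v=E-x+\frac{\ep i}{2n},
\]
and let $n\to\infty$. The limit may be taken because of the convergence in $\cY$ and the strong convergence of the multipliers. This proves the claim.

\smallskip
\emph{Step 2: even and odd parts.}
Write $A_\ep=A_\ev+\ep A_\od$, and decompose $h$, $B$, and $k$ likewise. Then \eqref{eq:four} is equivalent to
\begin{equation}\label{eq:parity}
\eta A_\ev+\xi B_\ev=0,\qquad F_+k_\ev=\eta A_\od,\qquad\tF_+h_\ev=\xi B_\od,\qquad\tF_+h_\od+F_+k_\od=0 .
\end{equation}
Put $H(w,\tau)=\langle\xi,h(w,\tau)\rangle$ and $K(w,\tau)=-\langle\eta,k(E-w,\tau)\rangle$. By \eqref{eq:tau},
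\begin{equation}\label{eq:paritytau}
H_\ev=F_+\partial A_\od,\qquad H_\od=F_+\partial A_\ev,\qquad K_\ev=\tF_+\partial B_\od,\qquad K_\od=\tF_+\partial B_\ev .
\end{equation}

We claim that $\partial A_\ev=\partial B_\ev=0$. If $\xi$ and $\eta$ are linearly independent, then $A_\ev=B_\ev=0$ by the first equation in \eqref{eq:parity}. If $\eta=c\xi$ with $c\neq0$, then $B_\ev=-cA_\ev$. Pairing the last equation in \eqref{eq:parity} with $\xi$ then gives
\[
0=\tF_+H_\od-c^{-1}F_+K_\od=2F_+\tF_+\,\partial A_\ev ,
\]
and the claim follows.

Hence $H_\od=K_\od=0$, so neither $H$ nor $K$ has a jump across $\cO$. The middle equations in \eqref{eq:parity} now read
\begin{equation}\label{eq:odd}
A_\od=-\frac{F_+K}{\beta}\qand B_\od=\frac{\tF_+H}{\alpha}.
\end{equation}
Insert these into \eqref{eq:paritytau}, and use $F\partial F=-\alpha$ and $\tF\partial\tF=\beta$. The result is
\begin{equation}\label{eq:S}
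\tF^2\,\partial H=\alpha K-\beta H=F^2\,\partial K ,
\end{equation}
where from now on $\tF$ stands for $\tF(E-w,\tau)$.

\smallskip
\emph{Step 3: both sides of \eqref{eq:S} vanish.}
At $\tau=\alpha/s$, the half-lengths of $I_\tau$ and $\tI_\tau$ add up to $\sigma>|E|$. So the interiors of $I_\tau$ and $E-\tI_\tau$ meet for all nearby $\tau$. Their left endpoints coincide for at most one $\tau$. We can therefore choose open intervals $U$ and $J$ with $U\times J\subset\cO$, such that for $\tau\in J$ one of the two left endpoints stays at a positive distance to the left of the other.

A holomorphic function on a half-plane whose boundary distribution vanishes on an interval is zero. Thus \eqref{eq:S} holds for all $w\in\bC\setminus\bR$ and $\tau\in J$. Denote the common value by $S$. Then
\[
\partial S=\alpha\,\partial K-\beta\,\partial H=S\Big(\frac{\alpha}{F^2}-\frac{\beta}{\tF^2}\Big),
\]
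so $\partial(F\tF S)=0$. Hence $F\tF S=C(w)$ for a holomorphic function $C$ on $\bC\setminus\bR$ that does not depend on $\tau\in J$.

Suppose that the endpoint further to the left is that of $I_\tau$. Fix $\tau_0\in J$, let $w_0=-\sqrt{2\alpha\tau_0}$, and shrink $J$ around $\tau_0$ if necessary. Both $\tF$ and $S=F^2\partial K$ are holomorphic near $w_0$ for $\tau\in J$. Choose compact subintervals $J_-<\tau_0<J_+$ of $J$ with non-empty interiors. On a sufficiently small real neighbourhood of $w_0$, the two boundary values of $F$ are equal for $\tau\in J_-$ and opposite for $\tau\in J_+$. The two boundary values of $C$ are therefore both equal and opposite there, so $C=0$. If the endpoint further to the left is that of $E-\tI_\tau$, the same argument applies with $S=\tF^2\partial H$ and the roles of $F$ and $\tF$ exchanged. In either case $S=0$.

\smallskip
\emph{Step 4: conclusion.}
By \eqref{eq:S}, the function $H=\alpha K/\beta$ does not depend on $\tau\in J$. Given $x\in\bR$, choose $\tau\in J$ such that $x$ is an endpoint of neither $I_\tau$ nor $E-\tI_\tau$. If $x\notin I_\tau$, then $H$ is holomorphic near $x$. If $x\notin E-\tI_\tau$, then $K$ is holomorphic near $x$. In the remaining case $(x,\tau)\in\cO$, and $H$ extends holomorphically across the real axis because its boundary distributions agree. So $H$ is entire. Being bounded at infinity, it is constant.

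Finally, \eqref{eq:parity} and \eqref{eq:odd} give, on $U\times J$,
\[
\eta A_++\xi B_-=\eta A_\od-\xi B_\od=\frac H\alpha\big(-\xi\tF_+-\eta F_+\big).
\]
By boundary uniqueness, it follows that for $\operatorname{Im}w>0$ and $\tau\in J$,
\[
\eta A(w,\tau)+\xi B(E-w,\tau)=\frac H\alpha\big(\xi\tF(E-w,\tau)-\eta F(w,\tau)\big).
\]
As $w\to i\infty$, the left-hand side tends to $\xi+\eta$. The right-hand side is $-\frac H\alpha\big((\xi+\eta)w+O(1)\big)$, which is identically zero if $H=0$ and unbounded otherwise. This contradicts $\xi+\eta\neq0$.
\end{proof}

\section{The number of bi-monotone pair partitions}\label{sec:count}

In this section $\alpha=\beta=\gamma=1$, so that $\sigma=2$ and $\kappa=4$. We take $\xi=\eta$ and work with scalar kernels. Let $M_n$ be the $n$th moment of $\mu$, so that $P_n=n!\,M_{2n}$.

\subsection{Asymptotics and recurrences}

A sequence is called \emph{P-recursive} if it satisfies a non-trivial linear recurrence with polynomial coefficients.

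\begin{cor}
With $\lambda_k$ and $w_k$ as in \eqref{eq:decomposition},
\[
\frac{P_n}{n!}=2\sum_{k=1}^\infty w_k\lambda_k^{2n}+o(4^n).
\]
In particular $P_n\sim2w_1\lambda_1^{2n}\,n!$, and $2.585<\lambda_1\leq2\sqrt2$. The sequence $(P_n)$ is not P-recursive.
\end{cor}

\begin{proof}
The expansion follows from \eqref{eq:decomposition} and dominated convergence. The upper bound for $\lambda_1$ follows from Lemma \ref{lem:arcsine}. For the lower bound, the values
\[
P_9=4876115246080\qand P_{10}=325959895390976
\]
from \cite{G2017} give $\lambda_1^2\geq M_{20}/M_{18}>6.6848$.

If $(P_n)$ were P-recursive, so would be $(P_n/n!)$. Then $G$ would satisfy a non-trivial homogeneous linear differential equation with polynomial coefficients near infinity \cite{S1980}. By analytic continuation the equation would hold on $\bC\setminus\supp\mu$. Every pole $\lambda_k$ of $G$ would be a zero of its leading coefficient, which is impossible.
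\end{proof}

The last argument applies whenever $\kappa>0$, and shows that the moment sequence of $\mu_{\alpha,\beta,\gamma}$ is then never P-recursive.

\subsection{A recursion for the moments}

Although there is no recurrence of the above kind, the computation in Lemma \ref{lem:kernel} gives a recursion for polynomials that determines $\mu$. Let $m_i(\tau)$ be the moments of the arcsine law of variance $\tau$. Thus $m_{2i}(\tau)=\binom{2i}{i}(\tau/2)^i$, and the odd moments are zero.

\begin{prop}
Start from $M_0=1$ and $\phi^0_{ij}=0$ for $i,j\geq0$. The moments of $\mu$ are given by
\begin{align*}
a^n_i(\tau)&=m_i(\tau)M_n+\sum_{p+q=i-1}m_p(\tau)\int_0^\tau\phi^n_{q0}(t)\,dt,\\
\phi^{n+1}_{ij}(\tau)&=\phi^n_{i+1,j}(\tau)+\phi^n_{i,j+1}(\tau)+m_j(1-\tau)\,a^n_i(\tau)+m_i(\tau)\,a^n_j(1-\tau),\\
M_{n+1}&=2\int_0^1\phi^n_{00}(t)\,dt .
\end{align*}
Hence $P_n$ can be computed with a number of arithmetic operations that is polynomial in $n$.
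\end{prop}

\begin{proof}
In the notation of Lemma \ref{lem:kernel}, set
\[
a^n_i(\tau)=(L_{[0,\tau]}^i\Omega,\,X^n\Omega)\qand\phi^n_{ij}(\tau)=(L_{[0,\tau]}^i\Omega\otimes\delta_\tau\otimes R_{[\tau,1]}^j\Omega,\,X^n\Omega).
\]
For $\psi=X^n\Omega$, Lemma \ref{lem:arcsine} gives the expansions
\[
\frac1F=\sum_i\frac{m_i}{w^{i+1}},\qquad\frac AF=\sum_i\frac{a_i^n}{w^{i+1}},\qquad\frac hF=\sum_i\frac{\phi^n_{i0}}{w^{i+1}} .
\]
The first formula follows by inserting these in \eqref{eq:volterra}.

For the second, move one factor $X$ to the first argument of the pairing. The operator $L$ raises $i$ by one, or annihilates the marked point and leaves $m_i(\tau)R_{[\tau,1]}^j\Omega$. By time reversal, $(R^j_{[\tau,1]}\Omega,X^n\Omega)=a^n_j(1-\tau)$. The operator $R$ is treated symmetrically. The third formula is $M_{n+1}=(X\Omega,X^n\Omega)$.

To compute $M_N$, only indices with $n+i+j\leq N$ are needed, and the polynomials that occur have degree at most $N$.
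\end{proof}

\begin{exam}
The recursion gives
\[
\phi^1_{00}=2,\qquad\phi^3_{00}=12,\qquad\phi^5_{00}=80-4\tau^2-4(1-\tau)^2 .
\]
Therefore $M_2=4$, $M_4=24$, and $M_6=464/3$, which recovers $P_1=4$, $P_2=48$, and $P_3=928$.
\end{exam}

\end{document}
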